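\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{theoremnn}{Theorem~\ref{main}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\s}{\mathsf{s}}
\newcommand{\CE}{\mathsf{CE}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\Uinf}{\mathbb{U}_\infty}
\newcommand{\hU}{\hat{\mathbb{U}}}
\newcommand{\hB}{\hat{\mathsf{B}}}
\newcommand{\hol}{\mathsf{hol}}
\newcommand{\ho}{\mathbin{\hat{\otimes}}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dR}{d_{\mathrm{dR}}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{Holonomies of flat $L_\infty$-connections\\ from the Poincar\'e lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}
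\maketitle

\begin{abstract}
Arias Abad and Sch\"atz showed that a flat connection on $M$ with values in a
filtered $L_\infty$-algebra $\g$ determines a morphism of differential graded
coalgebras $C_\bullet(M)\to\hB\hU_\infty(\g)$. We give a short proof that uses
neither path spaces nor the $\mathsf{A}_\infty$ de Rham theorem. The holonomy of
a simplex is obtained by applying a string of covariant Poincar\'e homotopies to
the connection form, and the equation it must satisfy is a telescoping sum. For
a suitable choice of homotopies, the formula expands into the iterated integrals
of the original construction.
\end{abstract}

\tableofcontents

\section{Introduction}

Why do the higher holonomies of a flat connection satisfy the Maurer--Cartan
equation? For connections with values in $L_\infty$-algebras, Arias Abad and
Sch\"atz \cite{AS} deduce this from Gugenheim's $\mathsf{A}_\infty$ de Rham
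theorem \cite{G77}. That theorem rests on Chen's calculus of forms on path spaces
\cite{Chen} and on the boundary relations of certain cubes of paths in a
simplex. The purpose of this note is to show that the Poincar\'e lemma suffices.

The idea is visible for an ordinary connection $D=d+\omega$ on $[0,1]$. Let
$H_1\beta$ be the solution of $Df=\beta$ that vanishes at $1$, and let $\ep_0$ be
evaluation at $0$. Since $D1=\omega$, the function $1-H_1\omega$ is horizontal,
so parallel transport from $1$ to $0$ equals $1-\ep_0H_1\omega$. On an
$n$-simplex there is an analogous operator $H_i$ for each vertex, and we define
the holonomy to be
\begin{equation}\label{eq:intro}
\phi_{0\dots n}=\ep_0H_1H_2\cdots H_n\,\omega .
\end{equation}
Flatness says that $D\omega=0$. Moving $D$ through the string $H_1\cdots H_n$
then gives the Maurer--Cartan equation for $\phi$, signs included. This proves
the main result of \cite{AS}, which is Theorem 4.11 there:

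\begin{theoremnn}
Let $\g$ be a filtered $L_\infty$-algebra. Every flat $\g$-valued connection
$\alpha$ on a manifold $M$ determines a morphism of differential graded coalgebras
\[\hol^\infty_\alpha\colon C_\bullet(M)\to\hB\hU_\infty(\g),\]
which is natural for smooth maps and for filtered $L_\infty$-morphisms.
\end{theoremnn}

Here $\hB$ is the completed bar complex and $\hU_\infty(\g)$ is the completed
enveloping algebra. There are no finiteness or degree assumptions on $\g$. We
also recover the two consistency statements of \cite{AS}: for a differential
graded Lie algebra the holonomy projects to the one with values in the usual
enveloping algebra, and for a Lie algebra the latter is ordinary parallel
transport.

In low dimensions the Maurer--Cartan equation has a familiar meaning. With
$P_{ij}=1-\phi_{ij}$, it reads
\begin{gather*}
d\phi_0+\phi_0^2=0,\qquad dP_{01}+\phi_0P_{01}-P_{01}\phi_1=0,\\
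d\phi_{012}+\phi_0\phi_{012}+\phi_{012}\phi_2=P_{01}P_{12}-P_{02}.
\end{gather*}
Thus points carry differentials, edges carry chain maps, and triangles carry
chain homotopies.

Higher holonomies are constructed from iterated integrals in
\cite{Igusa,BS,AS13}, and more recently by Kageyama \cite{Kageyama} and by Holtrop
and Pedregal \cite{HP}. Gugenheim \cite{G76} had earlier obtained an
$\mathsf{A}_\infty$ de Rham morphism inductively, by acyclic models, and it could
replace the one used in \cite{AS}. The proof below constructs no
$\mathsf{A}_\infty$-morphism at all. It consists of three short computations
(Lemma~\ref{lem:exp}, Lemma~\ref{lem:poincare} and
Proposition~\ref{prop:twisting}) and the usual passage from twisting cochains to
the bar complex.

The ingredients are classical. The closest precedent for \eqref{eq:intro} is the
fact that a string of \emph{untwisted} vertex homotopies computes the integral
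over a simplex, up to sign. This underlies Dupont's contraction \cite{Dupont};
see Getzler \cite[Section 3]{Ge09}. Lemma~\ref{lem:poincare} is an instance of the
homological perturbation lemma \cite{Brown,G72}, and telescoping strings of
homotopies are familiar from homotopy transfer for diagrams of complexes; see for
example \cite{IgusaTC}. The use of $e^\alpha$ in Lemma~\ref{lem:exp} is the
standard coalgebraic description of Maurer--Cartan elements \cite{Quillen,Hinich}.
Getzler \cite{Ge24} has used perturbation theory to define a higher holonomy with
a different target, namely a retraction of the Maurer--Cartan simplicial set onto
its gauge-fixed part. The contribution of this note is the formula
\eqref{eq:intro} and the resulting proof.

Sections~\ref{s:env} and~\ref{s:flat} contain the definitions and the reduction
to associative coefficients. The theorem is proved in Section~\ref{s:transport}.
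Section~\ref{s:chen}, on which the proof does not depend, recovers the iterated
integrals of \cite{AS} from \eqref{eq:intro}. Appendix~\ref{s:bar} recalls the bar
complex.

\section{The universal enveloping algebra}\label{s:env}

\subsection{Basic definitions}

We work over $\mathbb{R}$ with the Koszul sign rule. Differentials have degree
$+1$, and $(\s V)^k=V^{k+1}$. For maps from a coalgebra to an algebra we write
$f\star g=m(f\otimes g)\Delta$.

\begin{definition}
A twisting cochain from a differential graded coalgebra $(C,\partial)$ to a
differential graded algebra $(A,d)$ is a linear map $\phi$ of degree $1$ such that
\[d\phi+\phi\partial+\phi\star\phi=0.\]
\end{definition}

Let $C_\bullet(M)$ be the coalgebra of smooth singular chains, with
$n$-simplices in degree $-n$ and the Alexander--Whitney coproduct. Given
$\phi\colon C_\bullet(M)\to A$ and an $n$-simplex $\sigma$, write
$\phi_{i_0\dots i_m}$ for the value of $\phi$ on the face of $\sigma$ with
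vertices $i_0<\dots<i_m$. On $\sigma$, the twisting cochain equation is
\begin{equation}\label{eq:MC}
d\phi_{0\dots n}+\sum_{i=0}^n(-1)^i\phi_{0\dots\hat\imath\dots n}
+\sum_{i=0}^n(-1)^i\phi_{0\dots i}\,\phi_{i\dots n}=0,
\end{equation}
where the first sum is omitted for $n=0$.

\begin{definition}
For a graded vector space $\g$, let $\CE(\g)$ be the graded symmetric algebra on
$\s\g$, with the coproduct for which $\s\g$ is primitive. An $L_\infty$-structure
on $\g$ is a coderivation $Q$ of $\CE(\g)$ of degree $1$ with $Q^2=0$ and
$Q1=0$. An $L_\infty$-morphism is a morphism
$\gamma\colon\CE(\g)\to\CE(\mathfrak h)$ of coaugmented differential graded
coalgebras.
\end{definition}

Let $\pr\colon\CE(\g)\to\s\g$ be the projection. The components of
$q=\pr\circ Q$ are the brackets of $\g$. Coderivations and coalgebra morphisms
are determined by their projections, through the usual formulas
\begin{equation}\label{eq:taylor}
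Q=q\star\id,\qquad \gamma=\sum_{k\ge0}\frac1{k!}(\pr\circ\gamma)^{\star k}.
\end{equation}

\begin{definition}
Let $\g=F_1\g\supseteq F_2\g\supseteq\cdots$ be graded subspaces with zero
intersection, and filter symmetric and tensor powers by adding indices. The
$L_\infty$-algebra $\g$ is filtered if $Q$ preserves the filtration of
$\CE(\g)$. A morphism is filtered if it preserves these filtrations.

By a filtered algebra we mean an augmented differential graded algebra with
differential ideals $A=F_0A\supseteq F_1A\supseteq\cdots$ such that $F_1A$ is the
augmentation ideal and $F_pA\cdot F_rA\subseteq F_{p+r}A$.
\end{definition}

\subsection{The enveloping algebra}

In \cite{AS}, which follows Baranovsky \cite{Baranovsky}, $\Uinf(\g)$ is the
enveloping algebra of the free Lie algebra on the desuspension of
$\CE(\g)/\mathbb R$, with the cobar differential. The enveloping algebra of a
free Lie algebra is the tensor algebra, so this amounts to the following
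definition.\footnote{In the notation of \cite{AS}, our generator $\kappa(c)$ is
$(-1)^{|c|}\mathsf{u}c$. Symmetric products are identified with symmetric tensors
by summing over permutations.}

\begin{definition}
The algebra $\Uinf(\g)$ is freely generated by symbols $\kappa(c)$ of degree
$|c|+1$, depending linearly on $c\in\CE(\g)$, with $\kappa(1)=0$. Its differential
$d_\U$ is the derivation that makes $\kappa$ a twisting cochain:
\begin{equation}\label{eq:cobar}
d_\U\kappa=-\kappa Q-\kappa\star\kappa .
\end{equation}
An $L_\infty$-morphism $\gamma$ induces the morphism
$\Uinf(\gamma)\colon\kappa(c)\mapsto\kappa(\gamma c)$.
\end{definition}

If $\g$ is filtered, then $Q$ and $\Delta$ preserve filtrations, so $\Uinf(\g)$ is
a filtered algebra. If $\gamma$ is filtered, so is $\Uinf(\gamma)$.

\begin{remark}\label{rem:rho}
A differential graded Lie algebra is an $L_\infty$-algebra with
$q(\s x)=-\s\,dx$, $q(\s x\cdot\s y)=(-1)^{|x|}\s[x,y]$ and no other brackets. The
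canonical morphism $\U(\rho)\colon\Uinf(\g)\to\U(\g)$ to its usual enveloping
algebra sends $\kappa(\s x)$ to $x$, and sends $\kappa(c)$ to $0$ when $c$ is a
product of two or more elements of $\s\g$. If $\g$ is filtered, we give $\U(\g)$
the filtration induced from the tensor algebra, and $\U(\rho)$ preserves
filtrations.
\end{remark}

\section{Completions and flat connections}\label{s:flat}

For a filtered graded vector space $W$, and a manifold or simplex $X$, set
\[\hat W=\varprojlim W/F_pW,\qquad
\Omega(X)\ho W=\varprojlim\,\Omega(X)\otimes(W/F_pW),\]
with limits taken in each degree. Linear maps on $\Omega(X)$ and
filtration-preserving maps on $W$ act on $\Omega(X)\ho W$, and we keep their
names. By the sign rule, odd maps acting on different factors anticommute. Each
series in Sections~\ref{s:flat}--\ref{s:chen} is a finite sum modulo any $F_p$,
so it converges and may be rearranged freely.

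\begin{definition}
A flat connection on $M$ with values in a filtered $L_\infty$-algebra $\g$ is a
Maurer--Cartan element of $\g\ho\Omega(M)$. After suspension, this is an element
$\alpha\in\Omega(M)\ho\s\g$ of degree $0$ such that
\[\dR\alpha+q(e^\alpha)=0,\qquad\text{where}\quad
e^\alpha=\sum_{k\ge0}\frac{\alpha^k}{k!}\in\Omega(M)\ho\CE(\g).\]
Its image under a filtered morphism $\gamma$ is $\gamma_*\alpha=\pr\,\gamma(e^\alpha)$.

A Maurer--Cartan form on $X$ with values in a filtered algebra $A$ is an element
$\omega\in\Omega(X)\ho F_1A$ of degree $1$ such that $d\omega+\omega^2=0$, where
$d=\dR+d_A$.
\end{definition}

\begin{lemma}\label{lem:exp}
If $\alpha$ is a flat connection, then $\omega_\alpha:=\kappa(e^\alpha)$ is a
Maurer--Cartan form with values in $\Uinf(\g)$. If $\gamma$ is a filtered
morphism, then $\gamma_*\alpha$ is flat and
$\omega_{\gamma_*\alpha}=\Uinf(\gamma)\,\omega_\alpha$.
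\end{lemma}

\begin{proof}
Extend all products and coproducts $\Omega(M)$-linearly. As $\alpha$ is even and
primitive, $\Delta e^\alpha=e^\alpha\otimes e^\alpha$. Hence
$(f\star g)(e^\alpha)=f(e^\alpha)g(e^\alpha)$, and \eqref{eq:taylor} gives
\[(\dR+Q)e^\alpha=\big(\dR\alpha+q(e^\alpha)\big)e^\alpha=0,
\qquad \gamma(e^\alpha)=e^{\gamma_*\alpha}.\]
By \eqref{eq:cobar} and the first identity,
\[d\omega_\alpha=-\kappa(\dR+Q)e^\alpha-(\kappa\star\kappa)(e^\alpha)
=-\omega_\alpha^2 .\]
Applying $\pr\circ(\dR+Q)$ to the second identity shows that $\gamma_*\alpha$ is
flat, and applying $\kappa$ to it gives the last claim.
\end{proof}

\section{Parallel transport}\label{s:transport}

\subsection{The covariant Poincar\'e lemma}

Let $v_0,\dots,v_n$ be the vertices of the simplex $\Delta_n$, and let $\ep_i$ be
pullback along the constant map $\Delta_n\to\Delta_n$ with value $v_i$. The
contraction $c_i(t,y)=(1-t)y+tv_i$ defines the operator
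\begin{equation}\label{eq:h}
h_i\beta=-\int_0^1\iota_{\partial_t}c_i^*\beta\;dt
\end{equation}
of degree $-1$ on $\Omega(\Delta_n)$. It has the following two properties.
\begin{enumerate}
\item[(P1)] $dh_i+h_id=1-\ep_i$.
\item[(P2)] If $f\colon\Delta_m\to\Delta_n$ is the inclusion of a face and
$f(v_j)=v_i$, then $f^*h_i=h_jf^*$.
\end{enumerate}
The first is the Poincar\'e lemma. The second holds because
$c_i(t,f(y))=f(c_j(t,y))$.

Let $A$ be a filtered algebra, and regard $\hat A$ as the subalgebra of constants
in $\Omega(\Delta_n)\ho A$. Since $h_i$ anticommutes with $d_A$, property (P1)
also holds for the total differential of $\Omega(\Delta_n)\ho A$. The operator
$h_i$ is right $\hat A$-linear and kills $0$-forms. Property (P2) with $m=0$ gives
$\ep_ih_i=0$.

Let $\omega$ be a Maurer--Cartan form on $\Delta_n$ with values in $A$, and let
$w$ be left multiplication by $\omega$. Since $w$ raises the filtration, we can
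define
\[D=d+w,\qquad
H_i=\sum_{k\ge0}(-h_iw)^kh_i=(1+h_iw)^{-1}h_i=h_i(1+wh_i)^{-1}.\]
Like $h_i$, the operator $H_i$ is right $\hat A$-linear, kills constants, and
commutes with restriction to faces containing $v_i$.

\begin{lemma}\label{lem:poincare}
For every $\xi\in\Omega(\Delta_n)\ho A$,
\[(DH_i+H_iD)\,\xi=\xi-\ep_i\xi+(H_i\omega)\,(\ep_i\xi).\]
\end{lemma}

\begin{proof}
We drop the index $i$. The equation $d\omega+\omega^2=0$ gives $dw+wd=-w^2$, that
is, $Dw+wD=w^2$. Therefore
\begin{align*}
(1+hw)(DH+HD)(1+wh)&=(1+hw)Dh+hD(1+wh)\\
&=Dh+hD+h(wD+Dw)h\\
&=1-\ep+wh+hw+hw^2h\\
&=(1+hw)(1+wh)-\ep .
\end{align*}
As $\ep$ is multiplicative and $\ep h=0$, we have $\ep wh=0$, and hence
$\ep(1+wh)^{-1}=\ep$. Also $(1+hw)^{-1}=1-Hw$. It follows that
$DH+HD=1-\ep+Hw\ep$. Finally, $Hw\ep\xi=(H\omega)(\ep\xi)$ because $\ep\xi$ is a
constant.
\end{proof}

\subsection{Holonomies}

\begin{definition}\label{def:hol}
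Let $\omega$ be a Maurer--Cartan form on $M$ with values in a filtered algebra
$A$. Its holonomy on a smooth simplex $\sigma\colon\Delta_n\to M$ is
\[\phi^\omega(\sigma)=\ep_0H_1\cdots H_n(\sigma^*\omega)\in\hat A,\]
where the operators $H_i$ are formed from $\sigma^*\omega$. This element has
degree $1-n$ and lies in the augmentation ideal.
\end{definition}

For a smooth map $f\colon N\to M$ and a morphism $r\colon A\to A'$ of filtered
algebras,
\begin{equation}\label{eq:natural}
\phi^{f^*\omega}=\phi^\omega\circ f_*,\qquad \phi^{r\omega}=\hat r\circ\phi^\omega .
\end{equation}
Indeed, $\phi^\omega(\sigma)$ depends only on $\sigma^*\omega$, and $r$ is
multiplicative and commutes with $h_i$ and $\ep_0$.

\begin{proposition}\label{prop:twisting}
The map $\phi^\omega\colon C_\bullet(M)\to\hat A$ is a twisting cochain.
\end{proposition}

\begin{proof}
Fix an $n$-simplex $\sigma$, and abbreviate $\sigma^*\omega$ to $\omega$. Then
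$D\omega=0$, which for $n=0$ is \eqref{eq:MC}. Let $n\ge1$. Since $H_i$ commutes
with restriction to faces containing $v_i$, the holonomies of all faces can be
computed on $\Delta_n$:
\[\phi_{i_0\dots i_m}=\ep_{i_0}H_{i_1}\cdots H_{i_m}\omega .\]
Moving $D$ to the right until it meets $\omega$, we obtain
\[\ep_0DH_1\cdots H_n\omega=\sum_{i=1}^n(-1)^{i-1}\,
\ep_0H_1\cdots H_{i-1}(DH_i+H_iD)H_{i+1}\cdots H_n\omega .\]
The left-hand side is $d\phi_{0\dots n}+\phi_0\phi_{0\dots n}$. In the $i$th
summand, apply Lemma~\ref{lem:poincare} to $\xi=H_{i+1}\cdots H_n\omega$, for
which $\ep_i\xi=\phi_{i\dots n}$. The operator $\ep_0H_1\cdots H_{i-1}$ acts on the
three resulting terms as follows.
\begin{itemize}
\item It sends $\xi$ to $\phi_{0\dots\hat\imath\dots n}$.
\item It sends the constant $-\ep_i\xi$ to $-\phi_{1\dots n}$ if $i=1$, and to $0$
if $i>1$.
\item It sends $(H_i\omega)(\ep_i\xi)$ to $\phi_{0\dots i}\,\phi_{i\dots n}$, by
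right $\hat A$-linearity.
\end{itemize}
Thus
\[d\phi_{0\dots n}+\phi_0\phi_{0\dots n}=-\phi_{1\dots n}
+\sum_{i=1}^n(-1)^{i-1}\big(\phi_{0\dots\hat\imath\dots n}
+\phi_{0\dots i}\,\phi_{i\dots n}\big),\]
which is \eqref{eq:MC}.
\end{proof}

\begin{theorem}\label{main}
Let $\g$ be a filtered $L_\infty$-algebra. Every flat $\g$-valued connection
$\alpha$ on a manifold $M$ determines a morphism of differential graded coalgebras
\[\hol^\infty_\alpha\colon C_\bullet(M)\to\hB\hU_\infty(\g).\]
For every smooth map $f\colon N\to M$ and every filtered $L_\infty$-morphism
$\gamma$ from $\g$ to $\mathfrak h$,
\[\hol^\infty_{f^*\alpha}=\hol^\infty_\alpha\circ f_*,\qquad
\hol^\infty_{\gamma_*\alpha}=\hB\hU_\infty(\gamma)\circ\hol^\infty_\alpha .\]
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:exp} and Proposition~\ref{prop:twisting}, $\phi^{\omega_\alpha}$
is a twisting cochain with values in the augmentation ideal of $\hU_\infty(\g)$.
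Let $\hol^\infty_\alpha$ be the associated morphism of coalgebras
(Lemma~\ref{lem:bar}). Naturality follows from \eqref{eq:natural}, since
$\omega_{f^*\alpha}=f^*\omega_\alpha$ and
$\omega_{\gamma_*\alpha}=\Uinf(\gamma)\,\omega_\alpha$.
\end{proof}

If $\g$ is a filtered differential graded Lie algebra, then $\alpha$ is itself a
Maurer--Cartan form with values in $\U(\g)$. The twisting cochain $\phi^\alpha$
therefore defines a morphism $\hol_\alpha\colon C_\bullet(M)\to\hB\hU(\g)$.

\begin{proposition}
In this situation, $\hol_\alpha=\hB\hU(\rho)\circ\hol^\infty_\alpha$. If $\g$ is
an ordinary Lie algebra and $\sigma$ is a path, then $1-\phi^\alpha(\sigma)$ is
the parallel transport of $d+\alpha$ along $\sigma$ from $\sigma(v_1)$ to
$\sigma(v_0)$.
\end{proposition}

\begin{proof}
Remark~\ref{rem:rho} gives $\U(\rho)\,\omega_\alpha=\alpha$, so the first claim
follows from \eqref{eq:natural}. For the second, $\omega=\sigma^*\alpha$ is a
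$1$-form, so $\ep_1\omega=0$ and Lemma~\ref{lem:poincare} gives
$DH_1\omega=\omega=D1$. The function $1-H_1\omega$ is therefore horizontal. Its
value is $1$ at $v_1$ and $1-\phi^\alpha(\sigma)$ at $v_0$.
\end{proof}

\section{Comparison with iterated integrals}\label{s:chen}

Section~\ref{s:transport} applies to any operators $h_i$ of degree $-1$ that
satisfy (P1) and (P2). The holonomies of higher simplices may depend on this
choice. We now describe the choice that yields the integrals used in \cite{AS}.

\subsection{A second family of contractions}

Realize $\Delta_n$ as $\{1\ge y_1\ge\dots\ge y_n\ge0\}$, and put $y_0=1$ and
$y_{n+1}=0$. The vertex $v_i$ has $i$ coordinates equal to $1$, followed by zeros.
From now on, contract $\Delta_n$ to $v_i$ by
\[c_i(t,y)=\big(\max(y_1,t),\dots,\max(y_i,t),\,(1-t)y_{i+1},\dots,(1-t)y_n\big).\]

\begin{lemma}
With these contractions, \eqref{eq:h} defines operators on smooth forms that
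satisfy {\rm(P1)} and {\rm(P2)}.
\end{lemma}

\begin{proof}
For $0\le j\le n$, the map $c_i$ is polynomial on the region
$y_{j+1}\le t\le y_j$. Hence
$J_j\beta=\int_{y_{j+1}}^{y_j}\iota_{\partial_t}c_i^*\beta\,dt$ is a smooth form,
and $h_i=-\sum_jJ_j$. Differentiating an integral with variable limits gives
\[dJ_j+J_jd=e_j^*-e_{j+1}^*,\qquad\text{where } e_j(y)=c_i(y_j,y).\]
The sum over $j$ is $e_0^*-e_{n+1}^*=\ep_i-1$, which proves (P1).

It suffices to check (P2) on facets. The facet opposite to $v_k$ is
$\{y_k=y_{k+1}\}$. For $k\ne i$, the map $c_i$ applies the same rule to $y_k$ and
$y_{k+1}$, also when one of them is $y_0$ or $y_{n+1}$. So it restricts to the
corresponding contraction of the facet. The integral $J_k$ restricts to zero, and
the other integrals restrict to those of the facet.
\end{proof}

\subsection{Igusa's paths}

Define $\pi\colon[0,1]^n\to\Delta_n$ by $\pi(x)_j=\max(x_j,\dots,x_n)$. For
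$x\in[0,1]^{n-1}$ and $x_n=1$, Igusa's path \cite{Igusa}, oriented from $v_0$ to
$v_n$, consists of the $n$ legs
\[\ell_i(t)=\pi(x_1,\dots,x_{i-1},t,0,\dots,0),\qquad 0\le t\le x_i .\]
We view $\ell_i$ as a piecewise linear map of $(t,x_1,\dots,x_{i-1})\in[0,1]^i$.
Pullbacks along such maps are taken on the set of full measure where the variables
are distinct.

For a form $\beta$ on $\Delta_n$, write
$\ell_i^*\beta=\beta_i(t)+dt\wedge\dot\beta_i(t)$, where $\beta_i(t)$ and
$\dot\beta_i(t)$ are forms in $x_1,\dots,x_{i-1}$. Fix a simplex $\sigma$ and
again abbreviate $\sigma^*\omega$ to $\omega$. Chen's series along the $i$th leg is
\[T_i=\sum_{m\ge0}\ \int_{0\le t_1\le\dots\le t_m\le x_i}
\dot\omega_i(t_1)\cdots\dot\omega_i(t_m)\,dt_1\cdots dt_m .\]
It has total degree $0$ and does not involve $dx_j$ for $j\ge i$. Sorting ordered
points of the path by the legs on which they lie, one sees that
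$T=T_1\cdots T_n$ is Chen's series along the whole path.

\begin{proposition}\label{prop:chen}
For the contractions of this section and $n\ge1$,
\[\phi^\omega(\sigma)=(-1)^{n(n-1)/2}\int_{[0,1]^{n-1}}(1-T).\]
\end{proposition}

\begin{proof}
We have $c_i(t',\ell_i(t))=\ell_i(\max(t,t'))$. This map is independent of $t'$
where $t'<t$, and independent of $t$ where $t'>t$. Hence
\[\ell_i^*(-h_i\beta)=\int_t^1\dot\beta_i(t')\,dt' .\]
This form has no $dt$ component, so the $dt$ component of
$\ell_i^*(-wh_i\beta)$ is $\dot\omega_i(t)\int_t^1\dot\beta_i(t')\,dt'$.
Induction on $m$ now gives
\[\ell_i^*\big((-h_iw)^mh_i\xi\big)=-\int_{t\le t_1\le\dots\le t_{m+1}\le1}
\dot\omega_i(t_1)\cdots\dot\omega_i(t_m)\,\dot\xi_i(t_{m+1})\,dt_1\cdots dt_{m+1}.\]
Put $p_i=\pi(x_1,\dots,x_i,0,\dots,0)$ and $\iota_i=\iota_{\partial/\partial x_i}$,
so that $p_0=v_0$, $\ell_i(0)=p_{i-1}$ and $\ell_i(x_i)=p_i$. Set $t=0$ and sum over
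$m$, renaming $t_{m+1}$ as $x_i$ when $i<n$. The result is
\[p_{i-1}^*H_i\xi=-\int_0^1T_i\;\iota_i\,p_i^*\xi\;dx_i\quad(i<n),
\qquad p_{n-1}^*H_n\omega=1-T_n .\]
We apply these identities successively to $p_0^*H_1\cdots H_n\omega$. Since
multiplication by $T_i$ commutes with $\iota_j$ for $j\ge i$, we get
\[\phi^\omega(\sigma)=(-1)^{n-1}\int_{[0,1]^{n-1}}
\iota_1\cdots\iota_{n-1}\big(T_1\cdots T_{n-1}-T\big)\;dx_1\cdots dx_{n-1}.\]
The product $T_1\cdots T_{n-1}$ may be replaced by $1$: the two are equal if
$n=1$, and both are killed by $\iota_{n-1}$ otherwise. The claim follows because
$\iota_1\cdots\iota_{n-1}(dx_1\wedge\dots\wedge dx_{n-1})=(-1)^{(n-1)(n-2)/2}$.
\end{proof}

\begin{remark}
In \cite[Section 4]{AS}, the connection $\alpha$ is first pushed forward to
$\Uinf(\g)$ along the $L_\infty$-morphism whose components are the inclusions of
the generators. The result is $\omega_\alpha$. Gugenheim's morphism then evaluates
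this form at points, and on higher simplices it integrates the iterated integrals
along Igusa's paths over the cube $[0,1]^{n-1}$. Term by term, these are the
integrals in Proposition~\ref{prop:chen}. With the contractions of this section,
Definition~\ref{def:hol} thus gives the holonomy of \cite{AS}, up to the sign
conventions for forms and cochains. (There the de Rham differential is $-d$, and
the paths run from $v_n$ to $v_0$.)
\end{remark}

\appendix

\section{The completed bar complex}\label{s:bar}

Let $A$ be an augmented differential graded algebra with augmentation ideal
$\underline A$. Its completed bar complex is
$\hB A=\prod_{k\ge0}(\s\underline A)^{\otimes k}$. The counit is the projection to
$k=0$. The coproduct is deconcatenation, and takes values in the completed tensor
product
$\prod_{k,l}(\s\underline A)^{\otimes k}\otimes(\s\underline A)^{\otimes l}$. The
differential $b$ is the coderivation with components
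\[b_1(\s x)=-\s\,dx,\qquad b_2(\s x\otimes\s y)=(-1)^{|\s x|}\s(xy).\]
As in \cite[Appendix A]{AS}, a morphism from a differential graded coalgebra $C$ to
$\hB A$ is a chain map compatible with the counits and with these coproducts. We
include the proof of the following standard fact to fix signs. Write
$\Delta^{(k)}\colon C\to C^{\otimes k}$ for the iterated coproduct, with
$\Delta^{(0)}$ the counit.

\begin{lemma}\label{lem:bar}
Let $\phi\colon C\to\underline A$ be a twisting cochain, and put $f=-\s\phi$. The
maps $\Phi_k=f^{\otimes k}\Delta^{(k)}$ are the components of a morphism
$\Phi\colon C\to\hB A$, which is natural in $C$ and $A$.
\end{lemma}

\begin{proof}
The map $f$ has degree $0$, and $\Phi_0$ is the counit. Coassociativity gives
$\Phi_{k+l}=(\Phi_k\otimes\Phi_l)\Delta$, which is compatibility with the
coproducts. The twisting cochain equation says that
\[f\partial=\s(d\phi+\phi\star\phi)=b_1f+b_2(f\otimes f)\Delta .\]
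Since $\partial$ is a coderivation, it follows that
\[\Phi_k\partial=\sum_{i+1+j=k}\Big((\id^{\otimes i}\otimes b_1\otimes\id^{\otimes j})\Phi_k
+(\id^{\otimes i}\otimes b_2\otimes\id^{\otimes j})\Phi_{k+1}\Big),\]
and this is the $k$th component of $b\Phi$. Naturality is immediate from the
formula for $\Phi_k$.
\end{proof}

\end{document}
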